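\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\kk}{\mathrm{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ld}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Derived classification of quadratic monomial algebras]{Combinatorial derived classification of generic quadratic monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the invariant of Avella-Alaminos and Geiss to a derived invariant of all quadratic monomial algebras, defined on the fundamental group of the quiver. For quivers without leaves this leads to a complete derived classification, under a local condition which holds for hereditary algebras, for algebras with radical square zero and for generic relations. In this range the derived category determines the underlying graph, derived equivalent algebras are connected by partial Koszul dualities, and the obvious autoequivalences have finite index in the derived Picard group. No assumption is made on the representation type or the global dimension.
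\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field. A basic problem about finite-dimensional $\kk$-algebras is to decide from their quivers with relations whether they are derived equivalent. For gentle algebras, Avella-Alaminos and Geiss \cite{AG} found an invariant which consists of pairs $(n,m)$ of natural numbers, one for each of finitely many closed walks in the quiver. The surface models of \cite{HKK,LP,OPS} then led to the complete classification of gentle algebras by Amiot, Plamondon and Schroll \cite{APS} and by Opper \cite{Op}. These proofs rest on the knowledge of the indecomposable objects.

Here we study {\em quadratic monomial algebras} $A=\kk Q/\ld{\cP}$, where $\cP$ is any set of paths of length two. Most of them are wild. Happel's work \cite{Ha} settles the hereditary case, and the derived categories of algebras with radical square zero are described in \cite{BL}. In general, the number of arrows is known to be a derived invariant among monomial algebras \cite{BR}, see also \cite{Xi}, and there are recent results on stable equivalence \cite{CX}. We know of no derived classification which covers generic sets of relations.

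Our starting point is that a pair $(n,m)$ can be attached to {\em every} cycle $\gamma$, that is, to every closed walk without backtracking. Cut $\gamma$ into as few pieces as possible which are alternately nonzero paths and inverses of paths made of relations, trivial pieces being allowed. Let $n(\gamma)$ be the number of pieces of the first kind, and let $m(\gamma)$ be the number of arrows traversed backwards. In Section~\ref{invariants} we define a related polynomial $\phi_A(\gamma)\in\mathbb N[z,u]$. If $A$ is gentle and $Q$ has no leaves, it is $z^{2n}u^m$ on the walks of \cite{AG} and their powers, and zero on all other cycles. In Section~\ref{interpretation} we prove:

\medskip
\noindent{\bf Theorem A.} {\em Let $A=\kk Q/\ld{\cP}$ and $B=\kk Q'/\ld{\cP'}$ be derived equivalent quadratic monomial algebras. Then there is an isomorphism $\pi_1(Q)\cong\pi_1(Q')$ under which $\phi_A=\phi_B$.}
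\medskip

For a gentle algebra $\phi_A$ vanishes on most cycles, but this is a degenerate phenomenon. The pairs $(n,m)$ of all cycles enter into $\phi_A$ as soon as $A$ is {\em transparent}. This is an explicit condition on the relations at each vertex, see Definition~\ref{transparent}. It holds for hereditary algebras, for algebras with radical square zero, for random relations at vertices with many incoming and outgoing arrows, and for every quadratic monomial algebra after doubling its arrows.

The following is our main result. We write $c(Q)$ for the rank of $\pi_1(Q)$. If $Q$ has no leaves and $c(Q)=1$, then $A$ is gentle and is covered by \cite[Theorem C]{AG}. Costs and pinned walks are defined in Section~\ref{turns}; there are no pinned walks when the global dimension is finite.

\medskip
\noindent{\bf Theorem B.} {\em Let $A=\kk Q/\ld{\cP}$ and $B=\kk Q'/\ld{\cP'}$ be quadratic monomial algebras whose quivers have no leaves. Assume that $c(Q)\geq2$ and that $A$ is transparent. The following are equivalent, and they imply that $B$ is transparent.
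\begin{enumerate}
\item $A$ and $B$ are derived equivalent.
\item There is an isomorphism between the underlying graphs of $Q$ and $Q'$ which preserves the pair $(n,m)$ of every cycle and the cost of every pinned walk.
\item Finitely many partial Koszul dualities turn $A$ and $B$ into graded algebras which agree up to shifting the indecomposable projectives.
\end{enumerate}}
\medskip

A partial Koszul duality reverses a suitable set of arrows and exchanges relations with non-relations among them, see Section~\ref{duality}. Condition (2) can be checked in finitely many steps by Lemma~\ref{gauge}. We also control the equivalences themselves. For hereditary algebras this goes back to Miyachi and Yekutieli \cite{MY}.

\medskip
\noindent{\bf Theorem C.} {\em Under the hypotheses of Theorem B, consider the tilting complexes over $A$ with endomorphism algebra $B$, up to isomorphism, shift and, if $\operatorname{gl.dim}A<\infty$, powers of the Serre functor. Their number is at most the number of automorphisms of the underlying graph of $Q$. In particular $\operatorname{Out}(A)$, the shift and (if $\operatorname{gl.dim}A<\infty$) the Serre functor generate a subgroup of finite index in the derived Picard group of $A$.}
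\medskip

For generic relations the answer is especially simple. Call a vertex {\em inner} if it is neither a source nor a sink. The {\em quadratic dual} $A^!$ has the opposite quiver and the complementary set of relations.

\medskip
\noindent{\bf Corollary D.} {\em Fix an acyclic quiver whose inner vertices span a nonempty connected subquiver meeting every arrow. Replace each arrow by $N$ parallel arrows, and declare each path of length two to be a relation independently with probability $1/2$. With probability tending to $1$ as $N\to\infty$, every quadratic monomial algebra without leaves which is derived equivalent to the resulting algebra $A$ is isomorphic to $A$ or to $A^!$.}
\medskip

The proofs use no classification of objects. We lift a derived equivalence to the universal covers, and measure how many applications of the Nakayama functor are needed to travel along a line in the covering tree. These travel times determine the graph, by a theorem of White on Lipschitz maps between graphs.

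Several ingredients have predecessors. The use of maximal tori follows \cite{AG,BR,Ro}, the iteration of abelian covers is borrowed from Weist \cite{We}, and Le Meur \cite{LM} studied universal covers under derived equivalence in the piecewise hereditary case. Partial Koszul duality contains the reflections of \cite{BGP} and is close in spirit to \cite{Ma}. Locating an object in a tree by arrival times imitates the boundary control method of Belishev \cite{Be}.

\section{Preliminaries}

\subsection{Quadratic monomial algebras}
Algebras $\kk Q/\ld{\cP}$ are finite-dimensional, and $Q$ is connected. Paths are composed from left to right, modules are right modules, and $D=\Hom_\kk(-,\kk)$. We write $P_x$ and $S_x$ for the projective and the simple module at $x$. We have $c(Q)=\#Q_1-\#Q_0+1$.

A path is {\em permitted} if none of its subpaths of length two is in $\cP$, and {\em forbidden} if all of them are. Thus a path is both permitted and forbidden exactly when its length is at most one.

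A {\em step} is an arrow $\alpha$ ({\em direct}) or a formal inverse $\alpha^{-1}$ ({\em inverse}). A {\em walk} is a sequence of consecutive steps. It is {\em reduced} if no step is followed by its inverse. A {\em cycle} is a nontrivial cyclically reduced closed walk, taken up to rotation. Cycles correspond to the nontrivial conjugacy classes of $\pi_1(Q)$.

\subsection{Turns and their costs}\label{turns}
Each arrow has two {\em legs}: an outgoing one at its start and an incoming one at its end. A {\em leaf} is a vertex with at most one leg. For each path $\alpha\beta$, with $i$ the incoming leg of $\alpha$ and $j$ the outgoing leg of $\beta$, write
\[ i\prec j\ \text{ if }\alpha\beta\notin\cP,\qquad\qquad j\prec i\ \text{ if }\alpha\beta\in\cP .\]
A {\em turn} is an ordered pair $(i,j)$ of legs at one vertex. Its {\em cost} is
\[ \kappa(i,j)=\begin{cases}0&\text{if }i\prec j,\\ 1&\text{if $i,j$ are both incoming or both outgoing,}\\ 2&\text{if }j\prec i.\end{cases}\]
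Then
\begin{equation}\label{basic}
\kappa(i,j)+\kappa(j,i)=2,\qquad \kappa(i,j)\leq\kappa(i,e)+1+\kappa(e,j).
\end{equation}
The inequality holds because its two sides have the same parity and $\kappa\le2$. We say that $e$ is {\em between} $i$ and $j$ if it is an equality. Explicitly, this means $i\prec e\prec j$, or $j\prec i\prec e$, or $e\prec j\prec i$.

\begin{definition}\label{transparent}
The algebra $A$ is {\em transparent} if there is no turn $(i,j)$ with exactly one leg between $i$ and $j$.
\end{definition}

If $A$ is hereditary or has radical square zero, there are no chains $i\prec e\prec j$, so $A$ is transparent. If each arrow of any $A$ is replaced by two or more copies and all copies of the relations are imposed, the result is transparent too.

If a step $d$ arrives through the leg $i$ and the next step $d'$ leaves through $j$, put $\kappa(d,d')=\kappa(i,j)$. The cost $\kappa(w)$ of a walk or a cycle is the sum of the costs of its turns. For a cycle $\gamma$ we define $n(\gamma)=\kappa(\gamma)/2$, and $m(\gamma)$ is its number of inverse steps. This agrees with the Introduction. By \eqref{basic}, the length of $\gamma$ is
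\begin{equation}\label{length}
l(\gamma)=n(\gamma)+n(\gamma^{-1}).
\end{equation}

Since $A$ is finite-dimensional, the cycles of cost zero are the inverses of the oriented cycles in which any two consecutive arrows form a relation. The arrows on such cycles are called {\em pinned}. They exist if and only if $\operatorname{gl.dim}A=\infty$. A {\em pinned walk} is a reduced walk whose first and last steps are inverses of pinned arrows.

We shall use the following standard fact, see \cite{KS}.
\begin{itemize}
\item[($*$)] If $Q$ has no leaves and $c(Q)\geq2$, then any two steps are the first and the last step of some reduced walk. In particular, each turn $(i,j)$ with $i\neq j$ occurs in a cycle.
\end{itemize}

\subsection{The universal cover}\label{cover}
Let $\tilde Q$ be the universal covering tree of $Q$, with deck group $F=\pi_1(Q)$. Let $\Lambda$ be its path category modulo the lifted relations. Denote by $\mathcal D(\Lambda)$ the derived category, and by $\mathcal D^b(\Lambda)$ the subcategory of complexes with finite-dimensional total cohomology.

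An equivalence is {\em standard} if it is induced by a dg bimodule. Such an equivalence commutes with the Nakayama functor $\nu=-\otimes^{\mathbf L}_\Lambda D\Lambda$, because $\nu$ is induced by the dual of the diagonal bimodule of the dg category of perfect complexes; see \cite{Ke,Ri}.

Removing the edge of a step $d$ splits $\tilde Q$ into the part {\em behind} $d$ and the part {\em beyond} $d$. The restriction of a module to one of these parts is a submodule, and its restriction to the other is the quotient. Consequently, an object of $\mathcal D^b(\Lambda)$ whose cohomology is supported in a subtree is represented by a finite-dimensional complex supported in that subtree. We always use such representatives.

\section{Combinatorial construction of the invariants}\label{invariants}

A {\em timed walk} is a walk $d_1\cdots d_r$ in $\tilde Q$, not necessarily reduced, together with integers $t_1\leq\dots\leq t_r$ such that
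\begin{itemize}
\item $t_q$ is odd if $d_q$ is direct, and even if $d_q$ is inverse;
\item $t_{q+1}-t_q\geq\kappa(d_q,d_{q+1})$.
\end{itemize}
Equivalently, at each odd time we follow a permitted path, and at each even time we follow a forbidden path backwards. These paths may be trivial.

For $s\in\mathbb Z$, let $\partial_sw$ be the sum of all timed walks obtained from $w$ by inserting, after the steps of time at most $s$, a step $e$ at time $s$ followed by $e^{-1}$ at time $s+1$. The sum is taken with the sign $(-1)^{s+q}$, where $q$ is the number of inverse steps before the insertion. These operators anticommute. Also $\partial_s^2=0$, since no path of length two is both permitted and forbidden.

For steps $d,d'$ and $t\geq0$, consider the timed walks which begin with $d$ at a fixed time $t_0\in\{0,1\}$, end with $d'$ at time $t_0+t$, and do not cross the edges of $d$ and $d'$ in between. They form a basis of a complex $C(d,d';t)$ with differential $\sum_{t_0\leq s<t_0+t}\partial_s$, where terms with additional crossings of those edges are discarded. The degree is the number of inverse steps, not counting the first step. The complex is finite-dimensional: the number of direct steps is bounded in terms of $t$, and in a tree the difference between the numbers of direct and inverse steps is determined by the endpoints.

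If $t$ is minimal such that $C(d,d';t)$ is not acyclic, put
\begin{equation}\label{lead}
\ld{d,d'}=z^t\sum_p\dim H^pC(d,d';t)\,u^p ,\qquad \ord\ld{d,d'}=t .
\end{equation}
If there is no such $t$, put $\ld{d,d'}=0$ and $\ord\ld{d,d'}=\infty$. For consecutive steps, $\ld{d,d'}$ depends only on the corresponding turn in $Q$.

\begin{definition}
For a cycle $\gamma=d_1\cdots d_r$ let
\[\phi_A(\gamma)=\ld{d_1,d_2}\ld{d_2,d_3}\cdots\ld{d_r,d_1}.\]
\end{definition}

For a turn $(i,j)$ let $\Delta(i,j)$ be the graph whose vertices are the legs between $i$ and $j$, with an edge joining $e$ and $f$ whenever
\[\kappa(i,e)+1+\kappa(e,f)+1+\kappa(f,j)=\kappa(i,j).\]
It can have edges only if $j\prec i$, and then they are given by the chains $i\prec e\prec f\prec j$. We use the convention $\tilde H^{-1}(\emptyset)=\kk$.

\begin{lemma}\label{local}
Let consecutive steps $d,d'$ make a turn $(i,j)$ with $i\neq j$. Then $C(d,d';t)=0$ for $t<\kappa(i,j)$, and
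\[H^{p+\delta}C(d,d';\kappa(i,j))\cong\tilde H^{p-1}(\Delta(i,j);\kk),\]
where $\delta=1$ if $d'$ is inverse and $\delta=0$ otherwise. Hence $\ord\ld{d,d'}\geq\kappa(i,j)$. Equality holds for all such turns if and only if $A$ is transparent.
\end{lemma}

\begin{proof}
Between $d$ and $d'$ a basis walk makes a sequence of {\em excursions}, each of which leaves the vertex of the turn through a leg $e\neq i,j$ and lasts until the first return. An excursion switches an odd number of times between direct and inverse steps, and each switch takes at least one unit of time. As $t\equiv\kappa(i,j)\pmod 2$ and $\kappa(i,j)\leq2$, we get $t\geq\kappa(i,j)$.

If equality holds, each excursion switches exactly once, at consecutive times. It then follows a path which is both permitted and forbidden, so it consists of one step and its inverse. The basis walks with no, one and two excursions therefore correspond to the empty simplex, the vertices and the edges of $\Delta(i,j)$. Up to the signs of the basis elements, the differential is the simplicial coboundary.

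Thus $\ord\ld{d,d'}=\kappa(i,j)$ unless $\Delta(i,j)$ is a nonempty tree. If $A$ is not transparent, some $\Delta(i,j)$ is a point. Suppose that $A$ is transparent and that $\Delta(i,j)$ has an edge. The neighbours of a vertex $e$ with $i\prec e$ are the legs between $e$ and $j$, and the neighbours of a vertex $f$ with $f\prec j$ are the legs between $i$ and $f$. So no vertex has degree one, and $\Delta(i,j)$ is not a tree.
\end{proof}

We now compare with \cite{AG}. Let $A$ be gentle without leaves. The legs at a vertex are either two in number, or they form a chain $i_1\prec i_2\prec i_3$, or a circuit $i_1\prec i_2\prec i_3\prec i_4\prec i_1$. Let $i^+$ be the cyclic successor of $i$. In each case $i^+$ is between $i$ and every $j\neq i,i^+$. The closed walks traced by the algorithm of \cite[Section 3]{AG}, and their powers, are the cycles all of whose turns have the form $(i,i^+)$.

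\begin{proposition}\label{gentle}
Let $A$ be gentle without leaves. Then $\phi_A(\gamma)=z^{2n(\gamma)}u^{m(\gamma)}$ if all turns of $\gamma$ have the form $(i,i^+)$, and $\phi_A(\gamma)=0$ otherwise.
\end{proposition}

\begin{proof}
Since $\Delta(i,i^+)=\emptyset$, the first claim follows from Lemma~\ref{local}. For the second we show that $C(d,d';t)$ is acyclic for each turn $(i,j)$ with $j\neq i^+$, unless $j=i$ and $t=1$. We treat $j=i$ first, by induction on $t$, and then $j\neq i$.

The walks all of whose excursions last one unit of time span a subcomplex. Filter the quotient by the number of excursions. The factors are sums of tensor products of complexes $C(e,e^{-1};t')$, with $t'>1$ at least once, and with all $t'<t$ if $j=i$. So the quotient is acyclic.

By \eqref{basic}, the subcomplex is the augmented cochain complex of a simplicial complex whose vertices are the single excursions together with their times. The earliest possible excursion through $i^+$ can be added to every basis walk which does not contain it. So this simplicial complex is a cone, unless the whole complex is zero.
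\end{proof}

\begin{example}
Let $Q$ have four arrows $a_1,\dots,a_4\colon1\to2$ and four arrows $b_1,\dots,b_4\colon2\to3$. Define $A_1,A_2,A_3$ by requiring that $a_ib_j\neq0$ exactly when
\[A_1\colon\ i\leq2,\qquad A_2\colon\ j\leq2,\qquad A_3\colon\ i,j\leq2\ \text{ or }\ i,j\geq3 .\]
These algebras are transparent and have the same Cartan matrix. The cycles of length four through all three vertices are $\gamma=a_ib_jb_q^{-1}a_p^{-1}$ with $i\neq p$ and $j\neq q$. We have $n(\gamma)=1$ exactly when $a_ib_j\neq0$ and $a_pb_q=0$. This happens for $48$ cycles in $A_1$ and in $A_2$, but for $32$ cycles in $A_3$. By Theorem B, $A_3$ is not derived equivalent to the other two, whereas $A_2\cong A_1^!$ is derived equivalent to $A_1$.
\end{example}

\section{Tori and coverings}\label{coverings}

In this section $A$ and $B$ may be monomial algebras with relations of any length. We write $\Lambda'$ and $F'$ for the universal cover and the deck group of $B$. Recall that the push-down functor $\pi$ satisfies
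\begin{equation}\label{push}
\Hom(\pi X,\pi Y[p])=\bigoplus_{g\in F}\Hom(X,gY[p])
\end{equation}
for perfect complexes $X,Y$ over $\Lambda$, and similarly for intermediate Galois covers.

\begin{lemma}\label{rigid}
A perfect complex $T$ over $A$ with $\Hom(T,T[1])=0$ is the push-down of a perfect complex over $\Lambda$.
\end{lemma}

\begin{proof}
Write the terms $T^p$ as direct sums of modules $P_x$, so that the differential $\partial$ is a matrix of linear combinations of nonzero paths. Its {\em coefficient graph} $\Gamma$ has a vertex for each summand, and an edge for each path occurring with nonzero coefficient in an entry. There is an obvious continuous map $\Gamma\to Q$. If this map lifts to a cover of $Q$, then so does $T$.

We first arrange that $H_1(\Gamma)\to H_1(Q)$ is zero. The group $G=\prod_p\operatorname{Aut}T^p$ acts on the variety of differentials on $(T^p)$. The orbit of $\partial$ is open, because all chain maps $T\to T[1]$ are null-homotopic. The torus $\mathbb T$ which rescales the arrows also acts, and it permutes the $G$-orbits. Being connected, it preserves each irreducible component, and hence each open orbit.

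The stabilizer of $\partial$ in $G\rtimes\mathbb T$ therefore maps onto $\mathbb T$, and so does a maximal torus $\mathbb S$ of this stabilizer. Let $\mathbb D\subset G$ be the torus which rescales the summands. Then $\mathbb D\times\mathbb T$ is a maximal torus of $G\rtimes\mathbb T$. After moving $\partial$ in its orbit we may assume $\mathbb S\subset\mathbb D\times\mathbb T$. Now the effect on $\partial$ of any element of $\mathbb T$ can be undone by rescaling the summands. So each closed walk in $\Gamma$ defines the trivial character of $\mathbb T$, that is, it is null-homologous in $Q$.

Let $F=F_0\supset F_1\supset\cdots$ be the derived series. We have shown that $T$ lifts to $\tilde Q/F_1$. The lift has no self-extensions in degree one by \eqref{push}. Only finitely many arrows occur in nonzero paths between its summands, so the argument can be repeated. For every $r$ we obtain a coefficient graph of $T$ all of whose closed walks map into $F_r$. There are only finitely many possible coefficient graphs over $Q$, so one of them serves for infinitely many $r$. Since $F$ is free, $\bigcap_rF_r=1$, and this graph lifts to $\tilde Q$.
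\end{proof}

\begin{proposition}\label{lift}
Let $T$ be a tilting complex over $A$ with $\End T\cong B$. There are an isomorphism $\psi\colon F'\to F$ and a standard equivalence $\Phi\colon\mathcal D(\Lambda')\to\mathcal D(\Lambda)$ with $\Phi g\cong\psi(g)\Phi$ for all $g\in F'$, such that the complexes $\pi\Phi P_y$ are the indecomposable summands of $T$. It restricts to an equivalence $\mathcal D^b(\Lambda')\to\mathcal D^b(\Lambda)$.
\end{proposition}

\begin{proof}
Lift the indecomposable summands of $T$ by Lemma~\ref{rigid}, and let $\mathcal B\subset\mathcal D(\Lambda)$ be the full subcategory of all translates of the lifts. These are indecomposable. They are pairwise non-isomorphic, because they have finite support and $F$ is torsion-free. By \eqref{push} there are no morphisms of nonzero degree between them, and $\mathcal B/F\cong B$. They generate $\mathcal D(\Lambda)$, since their sum is the pull-up of $T$.

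Hence $\mathcal B$ is connected, and its quiver is a connected Galois cover of $Q'$ with group $F$. We obtain a surjection $\pi_1(Q')\to F$, so $c(Q')\geq c(Q)$. By symmetry the ranks are equal. A surjection between free groups of the same finite rank is bijective, so the quiver of $\mathcal B$ is a tree. Choosing its arrows equivariantly, we find that $\mathcal B$ is the universal cover of some monomial presentation of $B$.

Any two monomial presentations of $B$ are isomorphic as quivers with relations. Indeed, each gives a basis of $V=\operatorname{rad}B/\operatorname{rad}^2B$. The two diagonal tori are maximal in the group of those automorphisms of $V$ which extend to automorphisms of the associated graded algebra fixing the vertices. So they are conjugate in this group, and a conjugating element matches the arrows up to scalars. Thus $\mathcal B\cong\Lambda'$, equivariantly for an isomorphism $\psi$.

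The dg category $\mathcal E$ formed by the complexes in $\mathcal B$ has a strict action of $F$. The equivariant quasi-equivalences $\mathcal B\leftarrow\tau_{\leq0}\mathcal E\to\mathcal E$ give $\Phi$, by \cite{Ke}. Finally, $M$ lies in $\mathcal D^b(\Lambda)$ if and only if $\bigoplus_{g,p}\Hom(gX,M[p])$ is finite-dimensional for every perfect $X$. This condition is preserved by $\Phi^{\pm1}$.
\end{proof}

From now on we identify $F'$ with $F$ through $\psi$. There are finitely many orbits of simple modules. Hence, for any equivariant map $f$ from the vertices of $\tilde Q'$ to those of $\tilde Q$,
\begin{equation}\label{bounded}
\text{$\Phi S_y$ is supported within a distance of $f(y)$ which is independent of $y$.}
\end{equation}

\section{Homological interpretation of the invariants}\label{interpretation}

We return to quadratic monomial algebras. In $C(d,d';t)$ we shall now allow the first step to be replaced by a complex $M$, and the last step by a complex $N$, both finite-dimensional over $\Lambda$.

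For even $t\geq0$ let
\[C(M,N;t)=\bigoplus_w Me_x\otimes\kk w\otimes D(Ne_y),\]
where $w$ runs through the timed walks with times in $[0,t]$, including the trivial ones, and $x,y$ are the start and the end of $w$. The degree of $w$ is its number of inverse steps. With the usual signs, the differential is the sum of $\sum_{0\leq s<t}\partial_s$, the differentials of $M$ and $DN$, and the two end terms
\[v\otimes w\otimes f\mapsto\sum_\alpha v\alpha\otimes\alpha^{-1}w\otimes f,\qquad
v\otimes w\otimes f\mapsto\sum_\alpha v\otimes w\alpha^{-1}\otimes\alpha f,\]
where $\alpha^{-1}$ has time $0$ and time $t$ respectively.

If $M$ is supported behind $d$, define $C(M,d;t)$ in the same way from the timed walks with nonnegative times which end with $d$ at time $t$ and do not cross its edge earlier. If $N$ is supported beyond $d$, define $C(d,N;t)$ from the timed walks which begin with $d$ at time $t_0$, never cross its edge again, and have times at most $t_0+t$; here $t_0+t$ must be even. All complexes are zero when $t$ has the wrong parity. Formula \eqref{lead} now defines $\ld{M,N}$, $\ld{M,d}$ and $\ld{d,N}$ in the integral domain $\mathbb Z[z,u^{\pm1}]$.

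\begin{lemma}\label{nakayama}
We have $H^pC(M,N;2r)\cong\Hom(\nu^rN,M[p])$. In particular, $\ld{M,N}$ is preserved by the equivalences of Proposition~\ref{lift}.
\end{lemma}

\begin{proof}
Let $K$ be the span of the forbidden paths, graded homologically by length. The minimal bimodule resolution of $\Lambda$ is $\Lambda\otimes K\otimes\Lambda$, with tensor products over the vertices and differential
\[1\otimes\alpha_1\cdots\alpha_p\otimes1\mapsto\alpha_1\otimes\alpha_2\cdots\alpha_p\otimes1+(-1)^p\,1\otimes\alpha_1\cdots\alpha_{p-1}\otimes\alpha_p ,\]
see \cite{Ba}. So $\mathbf R\!\Hom(\nu^rN,M)=D(\nu^rN\otimes^{\mathbf L}_\Lambda DM)$ is the dual of
\[N\otimes K\otimes D\Lambda\otimes K\otimes\cdots\otimes D\Lambda\otimes K\otimes DM,\]
with $r$ factors $D\Lambda$. Read from right to left, the basis elements of the factors $K$ and $D\Lambda$ are the paths followed by a timed walk at the times $0,1,\dots,2r$. The differential removes an extreme arrow of a forbidden path, and either cancels it against the adjacent permitted path or lets it act on $N$ or $DM$. Its dual is the differential described above.
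\end{proof}

The next lemma is the reason why cycles can be treated one turn at a time.

\begin{lemma}\label{factor}
Let $d$ be a step. Let $X$ be a complex supported behind $d$, or a step behind $d$ pointing towards $d$. Let $Y$ be a complex supported beyond $d$, or a step beyond $d$ pointing away from $d$. Then
\[\ld{X,Y}=\ld{X,d}\,\ld{d,Y}.\]
\end{lemma}

\begin{proof}
Each walk in $C(X,Y;t)$ crosses the edge of $d$. Let $t'$ be the time which elapses until the first crossing, and $t''$ the time which remains after the last crossing. The differential increases neither $t'$ nor $t''$, and it lowers one of them whenever it creates a new first or last crossing. Filtering by $t'+t''$, we obtain as factors the direct sums of the complexes
\[C(X,d;t')\otimes E_{t-t'-t''}\otimes C(d,Y;t''),\]
where $E_s$ is spanned by the parts between the first and the last crossing. We have $E_s=0$ for $s<0$. Moreover $E_0=\kk$, because different crossings occur at different times.

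Let $a=\ord\ld{X,d}$ and $b=\ord\ld{d,Y}$. If $t<a+b$, all factors are acyclic. If $t=a+b$, the only one which is not acyclic is $C(X,d;a)\otimes C(d,Y;b)$. The K\"unneth formula completes the proof.
\end{proof}

Put $\varepsilon(d)=1$ for a direct step and $\varepsilon(d)=0$ for an inverse step. Whenever they are finite, $\ord\ld{M,d}$ and $\ord\ld{d,N}$ are nonnegative and congruent to $\varepsilon(d)$ modulo $2$.

\begin{lemma}\label{simples}
For each step $d$ there are vertices $x$ behind $d$ and $y$ beyond $d$ with $\ord\ld{S_x,d}=\ord\ld{d,S_y}=\varepsilon(d)$. If $d$ is inverse, we can take its start and its end. If $d$ is direct, we can take the start of a longest permitted path ending with $d$, and the end of a longest permitted path beginning with $d$.
\end{lemma}

\begin{proof}
Paths in a tree are determined by their endpoints. So with these choices each of $C(S_x,d;\varepsilon(d))$ and $C(d,S_y;\varepsilon(d))$ contains exactly one walk.
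\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\Phi$ from Proposition~\ref{lift}. Let $1\neq g\in F$ be represented by the cycles $\gamma$ in $Q$ and $\gamma'$ in $Q'$. Choose a step $d$ on the axis of $g$ in $\tilde Q'$, in the direction of translation, and choose $M=S_x$ and $N=S_y$ as in Lemma~\ref{simples}. By Lemma~\ref{factor},
\[\ld{M,g^rN}=\ld{M,d}\,\phi_B(\gamma')^r\,\ld{d,N}\qquad(r\geq1).\]
On the axis of $g$ in $\tilde Q$ choose a forward step $e$ and $q\geq0$ such that $\Phi M$ is supported behind $e$ and $\Phi N$ beyond $g^{-q}e$. Then
\[\ld{\Phi M,g^r\Phi N}=\ld{\Phi M,e}\,\phi_A(\gamma)^{r-q}\,\ld{g^{-q}e,\Phi N}\qquad(r>q).\]
The two expressions are equal by Lemma~\ref{nakayama}. If $\phi_B(\gamma')\neq0$ they are nonzero, and comparing $r$ with $r+1$ gives $\phi_A(\gamma)=\phi_B(\gamma')$. If $\phi_A(\gamma)\neq0$ we argue with $\Phi^{-1}$. In the remaining case both polynomials vanish.
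\end{proof}

\section{Partial Koszul duality}\label{duality}

In this section the arrows have integer degrees $|\alpha|$, and algebras are regarded as dg algebras with zero differential. For a cycle $\gamma$ let $m(\gamma)$ be the sum of $|\alpha|$ over its direct steps $\alpha$ and of $1-|\alpha|$ over its inverse steps $\alpha^{-1}$. If all degrees are zero, this is the earlier definition.

Call $L\subset Q_1$ {\em initial} if it contains no pinned arrow and if, whenever $i\prec j$ and $j$ is a leg of an arrow in $L$, the same is true of $i$. We denote arrows in $L$ by $\lambda,\lambda'$ and the other arrows by $\rho,\rho'$. The second condition says that all paths $\rho\lambda$ are relations and that no path $\lambda\rho$ is.

\begin{definition}
The {\em partial Koszul dual} $\mu_LA$ is obtained by replacing each $\lambda\in L$ by an opposite arrow $\lambda^*$ of degree $1-|\lambda|$. Its relations are the paths $\rho\rho'\in\cP$, the paths $\lambda'^*\lambda^*$ with $\lambda\lambda'\notin\cP$, and all paths $\lambda^*\rho$.
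\end{definition}

The nonzero paths of $\mu_LA$ are the products $pw^*$, where $p$ is a permitted path outside $L$ and $w$ is a forbidden path in $L$ with the same end. They are finite in number because $L$ has no pinned arrow. It is immediate from the definition that $m(\gamma)$ is unchanged, and that the cost of a turn becomes
\begin{equation}\label{newcost}
\kappa(i,j)+1_L(i)-1_L(j).
\end{equation}
Here and below, a function on arrows is also viewed as a function on legs and on steps.

\begin{proposition}\label{koszul}
If $L$ is initial, then $A$ and $\mu_LA$ are derived equivalent.
\end{proposition}

\begin{proof}
For a vertex $x$ let $X_x=\bigoplus_ww\otimes e_{t(w)}A$, where $w$ runs through the forbidden paths in $L$ which start at $x$, and $t(w)$ is the end of $w$. Give $w=\lambda_1\cdots\lambda_r$ the degree $\|w\|=\sum_q(|\lambda_q|-1)$, and put
\[\partial(w\lambda\otimes a)=(-1)^{\|w\|}w\otimes\lambda a,\qquad\partial(e_x\otimes a)=0 .\]
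This is a perfect dg module. The differential pairs off the basis elements $w\otimes p$, except for those with $w$ trivial and $p$ a path outside $L$. So $X_x$ is a semiprojective resolution of $T_x=e_x(A/ALA)$.

The module $e_xA$ is filtered by the number of arrows from $L$ in a path. Since no path $\lambda\rho$ is a relation, the factors are sums of shifts of the modules $T_y$. Hence $X=\bigoplus_xX_x$ is a compact generator.

Let $\lambda^*$ act on $X$ by $\lambda w\otimes a\mapsto w\otimes a$, and by zero on the summands whose path does not begin with $\lambda$. Let $\rho\colon y\to x$ act by $e_x\otimes a\mapsto e_y\otimes\rho a$, and by zero on the other summands. These maps are $A$-linear, have degrees $|\lambda^*|$ and $|\rho|$, and commute with $\partial$ in the graded sense; for $\rho$ this uses $\rho\lambda=0$. They satisfy the relations of $\mu_LA$. We obtain a morphism of dg algebras $\mu_LA\to\End_A(X)$.

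The complex $\Hom_A(X_x,X_y)$ is quasi-isomorphic to $\Hom_A(X_x,T_y)$, whose differential is zero because $L$ annihilates $T_y$. A basis of the latter consists of the maps which send one generator $w\otimes1$ to a permitted path $p$ outside $L$, and the other generators to zero. This map is the image of $pw^*$. So our morphism is a quasi-isomorphism, and the claim follows from \cite{Ke}.
\end{proof}

Let $\sigma$ be an isomorphism between the underlying graphs of two graded quadratic monomial algebras $A$ and $B$. We use it to identify their legs, steps and walks, and we write $\kappa',n',m'$ for the data of $B$. A {\em height function} for $\sigma$ is a map $h\colon Q_1\to\mathbb Z$ such that
\begin{itemize}
\item[(H1)] $\kappa'(i,j)=\kappa(i,j)+h(j)-h(i)$ for all turns;
\item[(H2)] $\sigma$ reverses exactly the arrows on which $h$ is odd;
\item[(H3)] $h$ vanishes on the pinned arrows.
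\end{itemize}
By (H1) the two algebras have the same cycles of cost zero, so (H3) is symmetric in $A$ and $B$.

\begin{proposition}\label{sufficient}
Suppose that $\sigma$ has a height function and that $m=m'$ on all cycles. Then partial Koszul dualities turn $A$ and $B$ into graded algebras which agree up to shifting the indecomposable projectives. In particular, $A$ and $B$ are derived equivalent.
\end{proposition}

\begin{proof}
We use induction on $\sum_\alpha|h(\alpha)|$. If $\min h<0$, let $L$ be the set where $h$ is minimal. Since $\kappa'\geq0$, the relation $i\prec j$ implies $h(i)\leq h(j)$. Together with (H3) this shows that $L$ is initial. By \eqref{newcost}, $h+1_L$ is a height function for $\mu_LA$ and $B$, and the induction hypothesis applies. If $\max h>0$, we exchange $A$ and $B$ and use $-h$.

If $h=0$, then $\sigma$ is an isomorphism of quivers with relations. Since $m=m'$, the difference between the two gradings is a $1$-cochain which vanishes on all cycles. It is therefore the coboundary of a function on the vertices, and shifting the projectives by this function identifies the gradings.
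\end{proof}

\begin{lemma}\label{gauge}
Suppose that $Q$ has no leaves and $c(Q)\geq2$. Then $\sigma$ has a height function if and only if it preserves $n$ on all cycles and $\kappa$ on all pinned walks.
\end{lemma}

\begin{proof}
Necessity follows by summing (H1). For the converse consider the directed graph whose vertices are the steps and whose edges are the turns $(i,j)$ with $i\neq j$. It is strongly connected by ($*$), and $\kappa'-\kappa$ sums to zero along its closed paths. So there is an integer function $h$ on steps with $(\kappa'-\kappa)(d,d')=h(d')-h(d)$.

By \eqref{basic}, reversing a turn changes the sign of $\kappa'-\kappa$. It follows that $h(d)-h(d^{-1})$ does not depend on $d$. Replacing $d$ by $d^{-1}$ shows that it is zero. So $h$ is a function on arrows, and (H1) holds.

Since $\kappa(d,d')\equiv\varepsilon(d)+\varepsilon(d')\pmod2$, adding a constant to $h$ achieves (H2). By ($*$) and the hypothesis on pinned walks, $h$ is constant on the pinned arrows. These are not reversed by $\sigma$, because cycles of cost zero consist of inverse steps. So the constant is even, and we subtract it.
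\end{proof}

\section{Justification of the classification}\label{classification}

We need the following result of White, see \cite[Proposition 3.11]{FM}. Let $G,G'$ be finite connected metric graphs without leaves, and fix an isomorphism between their fundamental groups, which have rank at least two. Then the isomorphism is induced, up to conjugation, by a map $G\to G'$ which has constant speed on each edge and has Lipschitz constant $\sup_{g\neq1}l_{G'}(g)/l_G(g)$. Here $l_G(g)$ is the length of the cycle which represents $g$.

\subsection{Main theorem}
We prove Theorem B. The implications (2)$\Rightarrow$(3)$\Rightarrow$(1) follow from Section~\ref{duality}. Assume (1), and take $\Phi$ from Proposition~\ref{lift}. For a cycle $\gamma$ in $Q$ let $\gamma'$ be the corresponding cycle in $Q'$.

\smallskip
{\em The graph.} As $A$ is transparent, Theorem A and Lemma~\ref{local} give
\begin{equation}\label{ineq}
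2n(\gamma)=\ord\phi_A(\gamma)=\ord\phi_B(\gamma')\geq2n'(\gamma').
\end{equation}
Adding the same inequality for $\gamma^{-1}$ and using \eqref{length}, we get $l(\gamma)\geq l(\gamma')$. Give all edges length one. By White's theorem the isomorphism of fundamental groups is induced by a $1$-Lipschitz map $\sigma\colon Q\to Q'$ of constant speed on edges. It is surjective, since its image carries $\pi_1(Q')$ and $Q'$ has no leaves.

The two quivers have the same number of vertices, and $c(Q)=c(Q')$. So they have the same total length. Hence $\sigma$ has speed one and is injective outside a finite set, which means that $Q'$ is obtained from $Q$ by identifying finitely many points. Any such identification would increase the rank of $\pi_1$, so $\sigma$ is an isometry. It preserves the branch points, which exist since $c(Q)\geq2$, and therefore it preserves the vertices. Thus $\sigma$ is an isomorphism of graphs. We use it to identify the two graphs and, equivariantly, their covering trees.

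\smallskip
{\em The numbers $n$.} Now $l(\gamma)=l(\gamma')$, so \eqref{ineq} is an equality for every cycle. This gives $n=n'$. By ($*$) and Lemma~\ref{local} it also shows that $B$ is transparent.

\smallskip
{\em Pinned walks.} The two algebras have the same cycles of cost zero, and hence the same pinned walks. Let $w$ be one of them. Prolong it in both directions by running around cycles of cost zero, and lift the result to a line in the tree. Let $x$ and $y$ be vertices far out on the initial and on the final tail. The tails consist of inverse steps, so Lemmas \ref{local}, \ref{factor} and \ref{simples} give $\ord\ld{S_x,S_y}=\kappa'(w)$ over $\Lambda'$.

By \eqref{bounded}, $\Phi S_x$ is supported behind the first step of $w$, and $\Phi S_y$ beyond its last step. Hence $\ord\ld{\Phi S_x,\Phi S_y}\geq\kappa(w)$. Lemma~\ref{nakayama} yields $\kappa'(w)\geq\kappa(w)$, and equality follows by symmetry.

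\smallskip
{\em The numbers $m$.} By Lemma~\ref{gauge} there is a height function. The equations which define the vertices and edges of $\Delta(i,j)$ are unchanged by (H1), so these graphs are the same for $A$ and for $B$. By Lemma~\ref{local},
\[\phi_A(\gamma)=z^{2n(\gamma)}u^{m(\gamma)}\prod_{(i,j)}\ \sum_p\dim\tilde H^{p-1}(\Delta(i,j);\kk)\,u^p ,\]
where $(i,j)$ runs through the turns of $\gamma$, and likewise for $B$. The product is nonzero and is the same for both algebras. Thus $m=m'$, and (2) holds. \qed

\subsection{Tilting complexes}
Theorem C depends on the following statement.

\begin{proposition}\label{auto}
Let $A$ be transparent, without leaves and with $c(Q)\geq2$. Let $\Psi$ be a standard autoequivalence of $\mathcal D(\Lambda)$ with $\Psi g\cong g\Psi$ for all $g\in F$. Then there are $p,r\in\mathbb Z$, with $r=0$ if $\operatorname{gl.dim}A=\infty$, such that $\Psi P_x\cong\nu^rP_x[p]$ for all $x$.
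\end{proposition}

\begin{proof}
As in Section~\ref{coverings}, $\Psi$ preserves $\mathcal D^b(\Lambda)$ and moves supports by a bounded distance. For a reduced ray $\xi=d_1d_2\cdots$ and $M\in\mathcal D^b(\Lambda)$ put
\begin{align*}
a_\xi(M)&=\ord\ld{M,d_q}-\kappa(d_1\cdots d_q),\\
b_\xi(M)&=\ord\ld{d_q^{-1},M}-\kappa(d_q^{-1}\cdots d_1^{-1}),
\end{align*}
where $q$ is so large that $M$ is supported behind $d_q$. By transparency and Lemma~\ref{factor}, these values do not depend on $q$.

\smallskip
{\em Step 1. There is an even integer $s$ with $a_\xi\Psi=a_\xi+s$ and $b_\xi\Psi=b_\xi-s$ for all $\xi$.}

Fix $M_0$ with $a_\xi(M_0)<\infty$, using Lemma~\ref{simples}. Given $M$, choose $q$ such that $M$, $M_0$, $\Psi M$ and $\Psi M_0$ are supported behind $d_q$. Apply Lemma~\ref{simples} to a much later step of $\xi$. This gives a simple module $N$ such that $N$ and $\Psi N$ are supported beyond $d_q$ and $\ld{d_q,N}\neq0$. Lemmas \ref{nakayama} and \ref{factor} yield
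\[a_\xi(M)+\ord\ld{d_q,N}=a_\xi(\Psi M)+\ord\ld{d_q,\Psi N},\]
and the same equation for $M_0$, in which all terms are finite. So $a_\xi\Psi=a_\xi+s_\xi$, where $s_\xi=a_\xi(\Psi M_0)-a_\xi(M_0)$ is even and depends only on the end of the tree defined by $\xi$. Similarly $b_\xi\Psi=b_\xi+s'_\xi$.

Let $d$ be a step on the line from an end $\eta$ to a different end $\xi$. Choose simple modules $M$ far towards $\eta$ and $N$ far towards $\xi$ with $\ld{M,d}\ld{d,N}\neq0$. This product equals $\ld{\Psi M,d}\ld{d,\Psi N}$, so $s_\xi+s'_\eta=0$. There are at least three ends, and Step 1 follows.

\smallskip
{\em Step 2. We may assume $s=0$.}

If $\operatorname{gl.dim}A=\infty$, let $\xi$ run around a cycle of cost zero. Then the minimum of $a_\xi$ on $\mathcal D^b(\Lambda)$ is $0$, so $s=0$. Otherwise $\nu$ is an autoequivalence to which Step 1 applies. All sufficiently long reduced walks now have positive cost. So Lemma~\ref{nakayama} gives $\ld{M,\nu N}=z^{-2}\ld{M,N}$ when $M$ and $N$ are far apart, and the constant of $\nu$ is $2$. We compose $\Psi$ with $\nu^{-s/2}$.

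Thus $\ord\ld{\Psi M,d}=\ord\ld{M,d}$ and $\ord\ld{d^{-1},\Psi M}=\ord\ld{d^{-1},M}$ whenever $M$ and $\Psi M$ are supported behind $d$.

\smallskip
{\em Step 3. The object $X=\Psi S_x$ is supported at $x$.}

Otherwise let $Y$ be the subtree spanned by $x$ and the support of $X$. It has a leaf $y\neq x$, which lies in the support of $X$. Let $e$ be the step from $Y\setminus\{y\}$ to $y$, arriving through the leg $i$. If $d$ leaves $y$ through a leg $j\neq i$ and $M$ is supported in $Y\setminus\{y\}$, then
\begin{equation}\label{late}
\ord\ld{M,d}\geq\varepsilon(e)+\kappa(i,j),\qquad\ord\ld{d^{-1},M}\geq\kappa(j,i)+\varepsilon(e^{-1}).
\end{equation}
We claim that $S_y$ violates one of these bounds for some $j$. There is at least one leg $j\neq i$, since $Q$ has no leaves.

Suppose that some $j\neq i$ does not form a relation with $i$. If $j$ is incoming, then $\ord\ld{S_y,d}=0$ by Lemma~\ref{simples}, while the first bound is $2$. If $j$ is outgoing, then $\ord\ld{d^{-1},S_y}=0$, while the second bound is $2$.

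Suppose instead that every $j\neq i$ forms a relation with $i$. If $i$ is incoming, then $d$ is direct and no arrow precedes it in a permitted path. So $\ord\ld{S_y,d}=1$, while the first bound is $3$. If $i$ is outgoing, then likewise $\ord\ld{d^{-1},S_y}=1$, while the second bound is $3$. This proves the claim.

The complex $X$ is an extension, in one order or the other, of a complex supported in $Y\setminus\{y\}$ and a nonzero sum of shifts of $S_y$. The constructions $C(-,d;t)$ and $C(d^{-1},-;t)$ are exact, so $X$ violates \eqref{late} too. But $S_x$ satisfies \eqref{late}, and this contradicts Step 2.

\smallskip
It follows that $\Psi S_x\cong S_x[p_x]$. For an arrow $x\to y$ of the tree, $\operatorname{Ext}^*(S_x,S_y)$ is nonzero and concentrated in degree one, so $p_x=p_y$. Hence a shift of $\Psi$ fixes all simple modules. It then fixes the $P_x$ as well, since among perfect complexes they are characterized by their morphisms to the shifts of the simple modules.
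\end{proof}

\begin{proof}[Proof of Theorem C]
Each tilting complex $T$ with $\End T\cong B$ gives an equivalence $\Phi_T$ and, by the proof of Theorem B, a graph isomorphism $\sigma_T$. Suppose that $\sigma_T=\sigma_{T'}$. After composing $\Phi_{T'}$ with a deck transformation, the two equivalences have the same isomorphism $\psi$. So $\Phi_T^{-1}\Phi_{T'}$ commutes with $F'$.

As $B$ is transparent, Proposition~\ref{auto} gives $\Phi_{T'}P_y\cong\nu^r\Phi_TP_y[p]$ for all $y$. Pushing down, we get $T'\cong\nu^rT[p]$. This proves the bound. The last assertion follows by taking $B=A$, since two-sided tilting complexes which are isomorphic as one-sided complexes differ by an automorphism of $A$.
\end{proof}

\section{Discussion of the results}\label{discussion}

We begin with the generic case.

\begin{proof}[Proof of Corollary D]
For $N\geq2$ the quiver has no leaves and $c(Q)\geq2$. At a source or a sink no leg is between two others. Consider distinct legs $i,j$ at an inner vertex with $\kappa(i,j)>0$. There are at least $N-1$ legs each of which is between $i$ and $j$, independently, with probability at least $1/4$. So the probability that fewer than two legs are between them is exponentially small in $N$. There are $O(N^2)$ turns. Hence, with probability tending to $1$, at least two legs are between any such $i$ and $j$, and $A$ is transparent.

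In this case let $B$ be derived equivalent to $A$, quadratic monomial and without leaves. Let $h$ be the height function given by Theorem B and Lemma~\ref{gauge}. Recall that $i\prec j$ implies $h(i)\leq h(j)$. At an inner vertex, any two incoming legs, and any two outgoing legs, are joined in both directions by chains $i\prec e\prec j$. So $h$ is constant on the legs at that vertex. By the hypothesis on the quiver, $h$ is constant on $Q_1$. Now (H1) and (H2) give $B\cong A$ if $h$ is even, and $B\cong A^!$ if $h$ is odd.
\end{proof}

The odd case occurs exactly when every cycle has as many direct as inverse steps, since this is what the condition $m=m'$ requires.

\begin{remark}
Theorem B holds over any field. A derived equivalence persists over the algebraic closure, and Section~\ref{duality} makes no assumption on the field.
\end{remark}

\begin{remark}
The condition on pinned walks cannot be omitted. Let $Q$ have two loops at a vertex $x$, one loop at a vertex $y$, and an arrow $\alpha\colon x\to y$. Let $Q'$ be obtained by reversing $\alpha$, and let both algebras have radical square zero. The function which is $2$ on the loops at $x$, $1$ on $\alpha$ and $0$ on the loop at $y$ satisfies (H1) and (H2). All pairs $(n,m)$ therefore agree. But the pinned walks of length three from $y$ to $x$ have cost $0$ in $A$ and cost $2$ in $B$, so the algebras are not derived equivalent.
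\end{remark}

\begin{remark}
Theorem A holds for all quadratic monomial algebras, but we have not classified all of them. With leaves, the graph need not be an invariant. This already happens for one cycle: the path algebra of type $\tilde{\mathbb A}_{2,1}$ is derived equivalent to a gentle algebra with a double arrow and a leaf, see \cite[Section 7]{AG}.

Also, a gentle algebra with a vertex of valency at least three is never transparent. For such algebras $\phi_A$ only sees the boundary of the associated surface, and the winding numbers used in \cite{APS,Op} are needed. That classification and Theorem B thus treat two opposite extremes. It remains open to combine them into a classification of the algebras which contain both gentle and transparent parts.
\end{remark}

\end{document}
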